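# Finite Model Reasoning for Temporal Conceptual Data Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that reasoning over finite domains is decidable for temporal description logics with cardinality constraints, and determine its complexity. The logic considered is $\mathcal{ALCQI}$ with 'since' and 'until' on concepts, interpreted over $(\mathbb Z,<)$. It has global TBoxes, timestamped ABoxes, inclusions between flexible roles, and rigid roles in unqualified number restrictions. It contains the temporal *DL-Lite* logics that Artale, Kontchakov, Ryzhikov and Zakharyaschev designed for timestamping and evolution constraints. Finite satisfiability turns out to be coNExpTime-complete, although $\mathcal{ALCQI}$ stays ExpTime-complete when either time or finiteness is added alone. The lower bound holds already for temporal *DL-Lite* with role inclusions, where smallest finite models can be triply exponential. The upper bound is obtained by reduction to homogeneous linear systems over polynomials with non-negative coefficients, for which we prove a coNP-completeness theorem.

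## 1. Introduction

The question addressed in this article is whether one can decide if a temporal conceptual data model admits a history involving only finitely many objects. We show that one can, for a language with generalisation, covering, cardinality, timestamping and evolution constraints, and we establish the exact complexity of the problem.

Conceptual models describe databases, and databases are finite. In the presence of cardinality constraints this matters, because a schema may have infinite models but no finite ones. For atemporal schemas, the difficulty is well understood. Lenzerini and Nobili [1990] reduced finite satisfiability of entity-relationship schemas to linear inequalities. Calvanese [1996], Lutz et al. [2005] and Pratt-Hartmann [2007] extended the method to expressive description logics (DLs) and beyond.

Temporal conceptual models (TCMs) add constraints on the way objects change. Artale et al. [2014] represented them in temporal extensions of *DL-Lite* and showed that, without temporal operators on roles, satisfiability is in PSpace. Their proofs build infinite models by unravelling, so a schema that passes their test may still be impossible to populate. Artale [2006] had already observed that finite and unrestricted reasoning differ for temporal class diagrams, and proved both undecidable for an expressive language of diagrams. To our knowledge, no decision procedure for finite satisfiability has been given for a temporal DL that combines number restrictions, inverse roles and evolution constraints.

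There is a reason to expect undecidability. Over a finite domain, a one-to-one role forces two concepts to have the same size, and a temporal operator relates sizes at adjacent moments. Concepts thus behave like unbounded counters. Very little counting is enough to make one-variable first-order temporal logic undecidable [Hampson and Kurucz 2015].

Our main result is that finite satisfiability is nevertheless decidable, and coNExpTime-complete. The proof uses two symmetries of global TBoxes: their models are closed under disjoint unions and under shifts in time. If the sizes of a concept at successive moments are written as the coefficients of a polynomial in $X$, these operations become addition and multiplication by $X$. Finite models then correspond to non-negative solutions of linear systems over polynomials. The absence of solutions can be certified by examining finitely many values of $X$ in $[0,\infty]$. Consequently it is *un*satisfiability that has exponential-size certificates, while the models themselves may be triply exponential.

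Section 2 gives an example, defines the logic and summarises the results and related work. Section 3 reduces finite satisfiability to polynomial systems, and Section 4 gives an algorithm for these systems. Section 5 proves the lower bounds. Open problems are discussed in Section 6.

## 2. Temporal Conceptual Modelling over Finite Domains

### 2.1 A Motivating Example

Consider a three-year programme that nobody enters twice:
$$\mathit{First}\equiv\bigcirc_F\mathit{Second},\qquad \mathit{Second}\equiv\bigcirc_F\mathit{Third},\qquad \mathit{First}\sqsubseteq\Box_F\neg\mathit{First}.$$
Every second-year student needs five reviewers from the other two years. A first-year student writes at most $k$ reviews, and a third-year student at most one:
$$\mathit{Second}\sqsubseteq{\geq}5\,\mathit{reviewer},\qquad \exists\mathit{reviewer}^-\sqsubseteq\mathit{First}\sqcup\mathit{Third},$$
$$\mathit{First}\sqsubseteq{\leq}k\,\mathit{reviewer}^-,\qquad \mathit{Third}\sqsubseteq{\leq}1\,\mathit{reviewer}^-.$$

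In a finite model, let $f_t$ be the intake in year $t$, and let $f=\sum_t f_tX^t$, which is a finite sum. Counting reviews gives $5f_{t-1}\le kf_t+f_{t-2}$. In other words, $(X^2-5X+k)f$ has no negative coefficients.

Let $k=6$. The schema has infinite models with students in them, and adding up the inequalities over all years (that is, putting $X=1$) reveals no problem. But $X^2-5X+6$ is negative at $X=5/2$, so $f=0$: no finite model contains a student.

Now let $k=7$. The polynomial $X^2-5X+7$ has no real roots. By a theorem of Pólya, its product with $(1+X)^N$ has positive coefficients for large $N$. A suitable multiple of $(1+X)^N$ then gives the intakes of a finite model.

### 2.2 The Logic

We use object names, concept names $A$, and flexible and rigid role names. A *role* is a role name or its inverse. A *role formula* $\beta$ is a Boolean combination of flexible roles that is *safe*, meaning that it is false when all roles are false. The concepts of $T_{\mathcal{US}}\mathcal{ALCQI}b$ are
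$$C::=\bot\mid A\mid\neg C\mid C_1\sqcap C_2\mid{\geq}q\,\beta.C\mid{\geq}q\,G\mid C_1\,\mathcal U\,C_2\mid C_1\,\mathcal S\,C_2,$$
where $G$ is a rigid role and $q\ge1$ is written in binary. A *TBox* $\mathcal T$ is a finite set of inclusions $C_1\sqsubseteq C_2$. An *ABox* $\mathcal A$ is a finite set of assertions $\bigcirc^tA(a)$, $\bigcirc^t\neg A(a)$, $\bigcirc^tS(a,b)$ and $\bigcirc^t\neg S(a,b)$, where $S$ is a role name and $t\in\mathbb Z$ is written in unary. A *knowledge base* (KB) is a pair $(\mathcal T,\mathcal A)$.

The semantics is that of Artale et al. [2014]. An interpretation $\mathcal I$ consists of a non-empty domain $\Delta$ and a DL interpretation $\mathcal I(t)$ on $\Delta$ for each $t\in\mathbb Z$. Object names and rigid roles are interpreted in the same way at all moments, and distinct names of the KB denote distinct elements.

An element $d$ belongs to ${\geq}q\,\beta.C$ at $t$ if there are at least $q$ elements $d'\in C^{\mathcal I(t)}$ such that $(d,d')$ satisfies $\beta$ at $t$. It belongs to ${\geq}q\,G$ if it has at least $q$ $G$-successors. It belongs to $C_1\,\mathcal U\,C_2$ at $t$ if it is in $C_2$ at some $t'>t$ and in $C_1$ at all moments strictly between $t$ and $t'$. The operator $\mathcal S$ is the mirror image of $\mathcal U$. Inclusions hold at all moments, and an assertion prefixed by $\bigcirc^t$ holds at $t$.

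We use the standard abbreviations, including $\bigcirc_FC=\bot\,\mathcal U\,C$, $\Diamond_FC=\top\,\mathcal U\,C$, $\Box_FC=\neg\Diamond_F\neg C$ and their past counterparts. For a flexible role $R$, we write ${\geq}q\,R$ for ${\geq}q\,R.\top$. An inclusion $R_1\sqsubseteq R_2$ between flexible roles stands for ${\geq}1\,(R_1\sqcap\neg R_2).\top\sqsubseteq\bot$.

A KB is *finitely satisfiable* if it has a model with finite $\Delta$. A concept is *finitely satisfiable with respect to* $\mathcal T$ if it is non-empty at some moment in a finite model of $\mathcal T$. By safety, a disjoint union of models of $\mathcal T$ is a model of $\mathcal T$. So is any shift of a model in time.

The logic $T_{\mathcal{US}}\textit{DL-Lite}^{\mathcal N}_{bool}$ of Artale et al. [2014] is the fragment whose only number restrictions are ${\geq}q\,R$, for roles $R$. In $T_{FP}\textit{DL-Lite}^{\mathcal N}_{bool}$, the only temporal operators on concepts are $\Box_F$ and $\Box_P$. The superscript $\mathcal{HN}$ indicates that role inclusions are allowed. In this article they always relate flexible roles.

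### 2.3 Summary of the Complexity Results and Related Work

**Theorem 2.1.** *Finite satisfiability of $T_{\mathcal{US}}\mathcal{ALCQI}b$ KBs is coNExpTime-complete.*

This is the conjunction of Theorems 3.7 and 5.4. Table I puts it in context.

**Table I.** Complexity of satisfiability.

| Logic | Arbitrary domains | Finite domains |
|---|---|---|
| atemporal $\mathcal{ALCQI}$ | ExpTime-complete | ExpTime-complete [Lutz et al. 2005] |
| $T_{FP}\textit{DL-Lite}^{\mathcal N}_{bool}$ | NP-complete [Artale et al. 2014] | coNP-hard (Thm. 5.5), in coNExpTime (Thm. 3.7) |
| $T_{\mathcal{US}}\textit{DL-Lite}^{\mathcal N}_{bool}$ | PSpace-complete [Artale et al. 2014] | in coNExpTime (Thm. 3.7) |
| $\mathcal{ALCQI}$ with $\mathcal U$, $\mathcal S$, flexible roles and global TBoxes | ExpTime-complete [Schild 1993; Artale et al. 2002] | coNExpTime-complete (Thms. 3.7, 5.4) |

The upper bound covers the inclusions by which Artale et al. [2014] represent generalisation, disjointness, covering, snapshot cardinalities, timestamping of entities and evolution constraints. Snapshot relationships are covered as long as they take no part in generalisation. Lifespan cardinalities are not covered; with them, unrestricted reasoning is already undecidable [Artale et al. 2014].

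Hodkinson et al. [2000] decided several monodic fragments of first-order temporal logic over finite domains. Those fragments have no equality and cannot count. Non-rigid nominals, which break closure under disjoint unions, lead to undecidability even with global axioms [Artale et al. 2024]. Finite flows of time [Artale et al. 2022] are a different restriction from the one studied here.

The algebraic part of our proof rests on a local–global principle of Einsiedler et al. [2003]. Dong [2023b] extended it by two degree constraints, in order to decide the identity problem in $\mathbb Z\wr\mathbb Z$. Lemma 4.1 below is the same principle with arbitrarily many degree constraints, and we include a short proof. A single homogeneous equation over $\mathbb N[X]$ is tractable [Dong 2023a], whereas inhomogeneous systems are undecidable [Narendran 1996]. What we add on the algebraic side is the exact complexity of homogeneous systems (Theorem 3.1).

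## 3. Reducing Finite Satisfiability to Polynomial Systems

We proceed in three steps. We first remove rigid roles and the ABox. We then describe a single moment of time by linear constraints, and finally join the moments together by means of the indeterminate $X$.

### 3.1 Polynomial Systems

Let $\Lambda=\mathbb R[X,X^{-1}]$. For $f\in\Lambda$, we write $f[t]$ for the coefficient of $X^t$ and $f(r)$ for the value at $r$. We call $f$ *non-negative* if all its coefficients are. For non-negative $f$ and $g$, we write $f\preceq g$ if $f[t]>0$ implies $g[t]>0$, for all $t$. The same notation is used for numbers.

A *polynomial system* in unknowns $f_1,\dots,f_n$ consists of a matrix $\mathbf A$ over $\mathbb Z[X]$ with $n$ columns and a set $\Pi$ of pairs of indices. The entries of $\mathbf A$ are given as lists of binary coefficients. A *solution* is a vector $f\in\Lambda^n$ with non-negative components such that
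$$\mathbf Af=0\qquad\text{and}\qquad f_i\preceq f_j\ \text{ for all }(i,j)\in\Pi.$$
An unknown is *live* if it is non-zero in some solution.

Once we fix which coefficients are positive, a solution is a strictly positive solution of a finite homogeneous linear system with integer coefficients. Every solution can therefore be replaced by one with natural coefficients that are positive in the same places.

**Theorem 3.1.** *Deciding whether a given unknown of a polynomial system is live is coNP-complete.*

The upper bound is proved in Section 4 and the lower bound in Section 5.1.

### 3.2 Snapshots and Runs

Rigid roles can be removed at once. Declare them flexible, move the ABox assertions about them to moment 0, and add ${\geq}q\,G\equiv\bigcirc_F({\geq}q\,G)$ for every restriction ${\geq}q\,G$ in the TBox. A model of the old KB is a model of the new one. Conversely, in a model of the new KB we may give $G$, at all moments, the extension it has at 0. This changes the extension of no concept in the KB. So from now on all roles are flexible.

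Fix a TBox $\mathcal T$. Let $\mathsf{cl}$ be a finite set of concepts that is closed under subconcepts and contains those of $\mathcal T$. Let $\mathsf{rol}$ be a finite set of roles that is closed under inverses and contains those in $\mathsf{cl}$.

A *type* is a set $\tau\subseteq\mathsf{cl}$ that respects $\bot$, $\neg$, $\sqcap$ and the inclusions of $\mathcal T$. A *link* is a triple $\ell=(\tau,\rho,\tau')$, where $\tau,\tau'$ are types and $\emptyset\ne\rho\subseteq\mathsf{rol}$. Its *source* is $\tau$, and its inverse is $\ell^-=(\tau',\rho^-,\tau)$, where $\rho^-$ consists of the inverses of the roles in $\rho$. The link *counts for* ${\geq}q\,\beta.C$ if $\rho$ satisfies $\beta$ and $C\in\tau'$.

A *star of type $\tau$* is a finite multiset $s$ of links with source $\tau$ such that, for each restriction ${\geq}q\,\beta.C$ in $\mathsf{cl}$,
$${\geq}q\,\beta.C\in\tau\quad\text{iff}\quad\text{at least $q$ members of $s$ count for it.}$$
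The type is part of the star. We write $s(\ell)$ for the multiplicity of $\ell$ and $|s|$ for the size of $s$.

Suppose that each element $d$ of a finite set $\Delta$ has a type $\tau_d$, and that the roles are interpreted on $\Delta$. Let $\rho(d,d')$ be the set of roles containing $(d,d')$. Let $s_d$ be the multiset of links $(\tau_d,\rho(d,d'),\tau_{d'})$, taken over all $d'$ with $\rho(d,d')\neq\emptyset$. This structure is a *snapshot* if every $s_d$ is a star of type $\tau_d$. The stars of a snapshot form a *balanced* family:
$$\sum_d s_d(\ell)=\sum_d s_d(\ell^-)\quad\text{for every link }\ell.$$

A pair of types $(\tau,\tau')$ is an *edge* if, for all $C\,\mathcal U\,D$ and $C\,\mathcal S\,D$ in $\mathsf{cl}$,
$$C\,\mathcal U\,D\in\tau\ \text{ iff }\ D\in\tau'\text{ or }\{C,\,C\,\mathcal U\,D\}\subseteq\tau',$$
$$C\,\mathcal S\,D\in\tau'\ \text{ iff }\ D\in\tau\text{ or }\{C,\,C\,\mathcal S\,D\}\subseteq\tau.$$
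Each $C\,\mathcal U\,D\in\mathsf{cl}$ defines a *future goal* $\{\tau\mid C\,\mathcal U\,D\notin\tau\text{ or }D\in\tau\}$. *Past goals* are defined in the same way from $\mathcal S$. A *run* is a $\mathbb Z$-indexed path along edges that visits each future goal at infinitely many positive moments and each past goal at infinitely many negative moments.

**Lemma 3.2.** *A finite model of $\mathcal T$ gives a sequence of snapshots in which the types of each element form a run. Conversely, such a sequence on a finite non-empty set defines a model $\mathcal I$ of $\mathcal T$ in which, for $C\in\mathsf{cl}$, we have $d\in C^{\mathcal I(t)}$ iff $C$ is in the type of $d$ at $t$.*

*Proof.* The first claim is immediate. For the second, interpret concept names according to the types and use induction on $C$. Number restrictions are handled by the definition of a star and safety. If $C\,\mathcal U\,D$ is true at $t$, the edge condition propagates it backwards from the witness for $D$ into the type at $t$. If $C\,\mathcal U\,D$ is in the type at $t$, the edge condition propagates it forwards, together with $C$, until $D$ appears. The goal ensures that $D$ does appear. The case of $\mathcal S$ is symmetric. ∎

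The next lemma turns a balanced family into a snapshot, by the covering construction familiar from voltage graphs. Let $H_h$ be the group $\mathbb Z_3^h\times\mathbb Z_2^h$.

**Lemma 3.3.** *Let $(s_d)_{d\in\Delta}$ be a finite balanced family of stars of types $\tau_d$, and let $h\ge\sum_d|s_d|$. Let $O\subseteq\Delta$, and let sets $\rho_{ab}\subseteq\mathsf{rol}$, for $a,b\in O$, satisfy $\rho_{ba}=\rho_{ab}^-$ and*
$$\sharp\{b\in O\mid(\tau_a,\rho_{ab},\tau_b)=\ell\}\le s_a(\ell)\quad\text{for all $a\in O$ and links $\ell$.}$$
*Then there is a snapshot on $\Delta\times H_h$ in which each $(d,g)$ has type $\tau_d$, and $\rho((a,0),(b,0))=\rho_{ab}$ for all $a,b\in O$.*

*Proof.* Give each $d$ exactly $s_d(\ell)$ *stubs* labelled $\ell$. We define an involution $\sigma\mapsto\bar\sigma$ on stubs that inverts labels, and elements $g_\sigma\in H_h$ with $g_{\bar\sigma}=-g_\sigma$.

For each $\rho_{ab}\ne\emptyset$, reserve a separate stub $\sigma_{ab}$ at $a$ labelled $(\tau_a,\rho_{ab},\tau_b)$. Put $\bar\sigma_{ab}=\sigma_{ba}$ and $g_{\sigma_{ab}}=0$. The remaining stubs are still balanced. If $\ell\ne\ell^-$, pair those labelled $\ell$ with those labelled $\ell^-$, and give each pair its own generator of $\mathbb Z_3^h$, with opposite signs. If $\ell=\ell^-$, let the involution fix each of them, and give each its own generator of $\mathbb Z_2^h$.

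Suppose that $\sigma$ is at $d$ and has role set $\rho$, and that $\bar\sigma$ is at $d'$. For every $g\in H_h$, put $\rho((d,g),(d',g+g_\sigma))=\rho$. All other pairs get the empty set. Different stubs at $d$ lead from $(d,g)$ to different elements, since reserved stubs have different $d'$ and the others have different non-zero $g_\sigma$. The stub $\bar\sigma$ assigns $\rho^-$ to the reverse pair. So the roles are well defined, and $(d,g)$ has star $s_d$. Only reserved stubs connect two elements with second component 0. ∎

### 3.3 Eliminating the ABox

Let $(\mathcal T,\mathcal A)$ be a KB, and let $\mathsf{cl}$ and $\mathsf{rol}$ be the least sets as above that also contain the concept and role names of $\mathcal A$. We may assume that $\mathcal A$ is non-empty. Let $Z$ be the set of moments it mentions.

A *completion* chooses types $\tau^t_a$ and role sets $\rho^t_{ab}$, for $t\in Z$ and object names $a,b$ of $\mathcal A$. These must satisfy $\rho^t_{ba}=(\rho^t_{ab})^-$ and agree with all assertions of $\mathcal A$. For a link $\ell$, let $k^t_a(\ell)$ be the number of names $b$ with $(\tau^t_a,\rho^t_{ab},\tau^t_b)=\ell$.

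Write $\hat\tau$ for the conjunction of the members of $\tau$ and the negations of the other members of $\mathsf{cl}$. Define $\hat\rho$ likewise; it is safe when $\rho\neq\emptyset$. Let $C_a$ be the conjunction of the concepts
$$\bigcirc^t\hat\tau^t_a\qquad\text{and}\qquad\bigcirc^t\big({\geq}k^t_a(\ell)\,\hat\rho.\hat\tau'\big),$$
taken over $t\in Z$ and the links $\ell=(\tau,\rho,\tau')$ with $k^t_a(\ell)>0$. This concept has polynomial size.

**Lemma 3.4.** *The KB is finitely satisfiable iff, for some completion, every $C_a$ is finitely satisfiable with respect to $\mathcal T$.*

*Proof.* $(\Rightarrow)$ Read the completion off a finite model.

$(\Leftarrow)$ For each $a$, take a finite model of $\mathcal T$, shifted so that some element $d_a$ is in $C_a$ at 0. Let $\Delta$ be the domain of their disjoint union, and let $h=|\Delta|^2$. Apply Lemma 3.3 to the stars at each moment $t$. For $t\in Z$, use the set $O$ of all $d_a$ and the role sets $\rho^t_{ab}$; the hypothesis holds by the definition of $C_a$. For $t\notin Z$, use $O=\emptyset$. The types of $(d,g)$ form the run of $d$, so Lemma 3.2 gives a finite model of $\mathcal T$. It satisfies $\mathcal A$ when $a$ is interpreted as $(d_a,0)$. ∎

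### 3.4 Counting at a Single Moment

It remains to decide finite satisfiability of a concept $C_0$ with respect to $\mathcal T$. Let $\mathsf{cl}$ and $\mathsf{rol}$ now be the least sets as above with $C_0\in\mathsf{cl}$. Let $\nu$ be the number of restrictions ${\geq}q\,\beta.C$ in $\mathsf{cl}$, and let $Q$ be the sum of their numbers $q$.

A link with source $\tau$ is *free* if every restriction for which it counts belongs to $\tau$. Adding free links with source $\tau$ to a star of type $\tau$ gives a star again. A star is *small* if $|s|\le Q$. It is *sparse* if it is small and contains at most $k$ distinct links, where $k$ is the largest integer with $2^k\le(k+1)^{\nu+1}$. Since $k$ is polynomial in $\nu$, the sparse stars can be listed in exponential time. The following lemma uses the pigeonhole argument of Eisenbrand and Shmonin [2006].

**Lemma 3.5.** *Every star is the sum of a multiset of free links and a convex combination of sparse stars of the same type.*

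*Proof.* Let $s$ have type $\tau$. Keep its non-free members and, for each restriction ${\geq}q\,\beta.C\in\tau$, keep $q$ members that count for it. Each non-free member counts for a restriction outside $\tau$. Fewer than $q$ members count for such a restriction, where $q$ is its number. So what is kept is a small star, and the rest consists of free links.

There are finitely many small stars of type $\tau$, so it suffices to show that the extreme points of their convex hull are sparse. Suppose that a small star $s$ contains $k'>k$ distinct links. To each set of these links, assign its size and the number of its members counting for each restriction. There are at most $(k'+1)^{\nu+1}<2^{k'}$ outcomes, so two different sets $L_1,L_2$ have the same outcome. Then $s+L_1-L_2$ and $s-L_1+L_2$ are different small stars of type $\tau$, and $s$ is their midpoint. ∎

Take unknowns $n_\tau$ for types, $x_s$ for sparse stars, $y_\ell$ for free links and $z_e$ for edges. Read $y_\ell$ as 0 if $\ell$ is not free. Let $\mathsf{out}(\tau)$ and $\mathsf{in}(\tau)$ be the sets of edges leaving and entering $\tau$. A *census* is a vector of non-negative reals satisfying, for all $\tau$ and $\ell$,
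$$n_\tau=\sum_{s\text{ of type }\tau}x_s=\sum_{e\in\mathsf{out}(\tau)}z_e,\tag{1}$$
$$y_\ell+\sum_s s(\ell)\,x_s=y_{\ell^-}+\sum_s s(\ell^-)\,x_s,\tag{2}$$
$$y_\ell\preceq n_\tau\quad\text{if $\ell$ has source $\tau$.}\tag{3}$$
Sums of censuses are censuses.

By Lemma 3.5, each moment of a finite model has a census in which $n_\tau$ is the number of elements of type $\tau$, and $z_e$ is the number of elements that move along $e$ to the next moment. Conversely, an integer census gives a balanced family of stars on any set that has exactly $n_\tau$ elements of each type $\tau$. Give $x_s$ elements the star $s$, and add $y_\ell$ copies of each free link $\ell$ to one element of its source type. Such an element exists by (3), and the family is balanced by (2).

A census is *stationary* if, for all $\tau$,
$$n_\tau=\sum_{e\in\mathsf{in}(\tau)}z_e.\tag{4}$$
Its *components* are the connected components of the graph formed by the types with $n_\tau>0$ and the edges with $z_e>0$. They are strongly connected, because $z$ is a circulation.

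We claim that every component meets a goal $\Gamma$ iff there are non-negative $w_{\Gamma,e}$ with
$$w_{\Gamma,e}\preceq z_e\ \text{ for all }e,\qquad\sum_{e\in\mathsf{out}(\tau)}w_{\Gamma,e}=n_\tau+\sum_{e\in\mathsf{in}(\tau)}w_{\Gamma,e}\ \text{ for all }\tau\notin\Gamma.\tag{5}$$
Indeed, if every component meets $\Gamma$, send $n_\tau$ units of flow from each $\tau\notin\Gamma$ to $\Gamma$ along a path in its component. If some component misses $\Gamma$, summing the equations (5) over it gives $\sum n_\tau=0$, which is impossible.

### 3.5 Reduction to a Polynomial System

Take three copies $v^-,v^\circ,v^+$ of the vector of census unknowns, now ranging over $\Lambda$. Intuitively, they describe a stationary past, a finite transitional period and a stationary future. The system $\mathfrak S$ consists of:

- (1)–(3) for each of the three copies;
- (4) for $v^-$ and $v^+$;
- (5) for $v^-$ with each past goal and for $v^+$ with each future goal, using fresh unknowns $w$;
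- the following equations, where $o$ is a fresh unknown:

$$n^\circ_\tau+n^+_\tau=X\sum_{e\in\mathsf{in}(\tau)}z^\circ_e+n^-_\tau\ \text{ for all }\tau,\qquad\quad o=\sum_{\tau\ni C_0}n^\circ_\tau.\tag{6}$$

The constraints (1)–(5) do not involve $X$, so polynomials satisfy them iff their coefficients at each exponent do.

**Lemma 3.6.** *The concept $C_0$ is finitely satisfiable with respect to $\mathcal T$ iff $o$ is live in $\mathfrak S$.*

*Proof.* Say that a sequence $(v_t)_{t\in\mathbb Z}$ of censuses is *coherent* if $n_{\tau,t}=\sum_{e\in\mathsf{in}(\tau)}z_{e,t-1}$ for all $\tau$ and $t$.

$(\Rightarrow)$ Take a finite model in which $C_0$ is non-empty at 0. Its censuses $v_t$ form a coherent sequence. There are finitely many snapshots on its domain, so one of them occurs at infinitely many positive moments. Hence there are moments $0<a<b$ with the same snapshot such that every element visits every future goal during $[a,b)$. Choose $b'<a'<0$ similarly for the past goals. Redefine $v_t$ for $t\ge b$ by repeating the block $[a,b)$, and for $t<b'$ by repeating the block $[b',a')$. The sequence remains coherent.

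Let $p$ be a common multiple of the two periods, and put $\tilde v_t=v_t+\dots+v_{t+p-1}$. This sequence is coherent too. For some $T>0$, it equals a stationary census $v^+_*$ for all $t\ge T$, and a stationary census $v^-_*$ for all $t\le-T$.

The edges of $v^+_*$ are those used by the elements between $a$ and $b$. During this interval, each element follows a closed walk through all future goals. So every component of $v^+_*$ meets every future goal, and (5) is solvable. The same holds for $v^-_*$ and the past goals. Put
$$v^-=v^-_*X^{-T},\qquad v^\circ=\sum_{-T\le t<T}\tilde v_tX^t,\qquad v^+=v^+_*X^{T},$$
and multiply the solutions of (5) by the same monomials. The first equation in (6) holds at the exponents $-T<t\le T$ by coherence, and at $-T$ because $\tilde v_{-T}=v^-_*$. Both sides vanish at all other exponents. Finally, $o[0]>0$.

$(\Leftarrow)$ Take a solution with natural coefficients and $o\ne0$, and put
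$$v_t=\sum_{j>t}v^-[j]+v^\circ[t]+\sum_{j\le t}v^+[j].$$
Each $v_t$ is an integer census. By (4) and (6),
$$n_{\tau,t}-\sum_{e\in\mathsf{in}(\tau)}z_{e,t-1}=n^\circ_\tau[t]-\sum_{e\in\mathsf{in}(\tau)}z^\circ_e[t-1]+n^+_\tau[t]-n^-_\tau[t]=0,$$
so the sequence is coherent. In particular, $\sum_\tau n_{\tau,t}$ does not depend on $t$. It is positive since $o\neq0$. Let $\Delta$ be a set of this size.

Choose $T$ so that $v_t=v^+(1)$ for $t\ge T$ and $v_t=v^-(1)$ for $t\le-T$. Assign types to $\Delta$ at moment $-T$ according to $v_{-T}$. For $-T\le t<T$, move $z_{e,t}$ elements along each edge $e$. This is possible by (1) and coherence.

To continue beyond $T$, consider the multigraph with $z^+_e(1)$ copies of each edge $e$. By (1) and (4), each of its components has an Euler circuit. Match the elements of type $\tau$ at $T$ with the edge copies leaving $\tau$. Let each element follow its circuit forever, starting with its own copy. At every step each copy is used exactly once, so there are always $n^+_\tau(1)$ elements of type $\tau$. Every element visits its whole component infinitely often, and so, by (5), visits every future goal infinitely often. Treat the moments before $-T$ symmetrically, using $v^-(1)$.

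Now every element follows a run, and exactly $n_{\tau,t}$ elements have type $\tau$ at $t$. The census $v_t$ gives a balanced family of stars at $t$. Only finitely many different censuses occur, so Lemma 3.3 applies at all moments with the same $h$ and with $O=\emptyset$. By Lemma 3.2, we obtain a finite model of $\mathcal T$. As $o\neq0$, the concept $C_0$ is non-empty at some moment. ∎

**Theorem 3.7.** *Finite satisfiability of $T_{\mathcal{US}}\mathcal{ALCQI}b$ KBs is in coNExpTime.*

*Proof.* There are exponentially many completions. By Lemma 3.4, the KB has no finite model iff each of them has a concept $C_a$ that is not finitely satisfiable. For each completion, guess such an $a$ and construct the system $\mathfrak S$ for $C_a$, which takes exponential time. By Lemma 3.6, it remains to verify that $o$ is not live. By Theorem 3.1, this can be done nondeterministically in time polynomial in the size of $\mathfrak S$. ∎

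## 4. Complexity of Polynomial Systems

In this section we prove the upper bound of Theorem 3.1. For $f\in\Lambda$, let $\deg f$ and $\operatorname{ord}f$ be the greatest and the least exponent with a non-zero coefficient, with $\deg0=-\infty$ and $\operatorname{ord}0=+\infty$. We use the following classical facts.

**(F1)** If $g\in\Lambda$ is positive on $(0,\infty)$, then, for all large $N$, the coefficients of $(1+X)^Ng$ at all exponents from $\operatorname{ord}g$ to $\deg g+N$ are positive [Pólya 1928].

**(F2)** A subspace of $\mathbb R^n$ contains no strictly positive vector iff its orthogonal complement contains a non-zero non-negative vector (Stiemke). For a real matrix $\mathbf B$, either $\mathbf B\eta>0$ for some $\eta\ge0$, or $z^{\top}\mathbf B\le0$ for some non-zero $z\ge0$ (Ville). Farkas' lemma holds over every ordered field. So does the fact that a solvable system $\mathbf Q\xi=b$, $\xi\ge0$ has a solution supported on linearly independent columns. See [Schrijver 1986].

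**(F3)** Determinants and ranks of matrices over $\mathbb Z[X]$ and $\mathbb Z[X,Y]$ are computable in polynomial time. So are greatest common divisors of univariate integer polynomials, and the set of sign vectors that a list of such polynomials takes on $(0,\infty)$. See [Basu et al. 2006].

Fix a system $(\mathbf A,\Pi)$. For $J\subseteq\{1,\dots,n\}$, let $M_J$ be the $\Lambda$-module of all $f\in\Lambda^n$ with $\mathbf Af=0$ and $f_i=0$ for $i\notin J$.

### 4.1 A Local–Global Principle

We say that $J$ is

- *positive at* $r\in(0,\infty)$ if some $f\in M_J$ has $f_i(r)>0$ for all $i\in J$;
- *positive at* $\infty$ if, for some $f\in M_J$, every $f_i$ with $i\in J$ has a positive highest coefficient, and $\deg f_i\le\deg f_j$ for all $(i,j)\in\Pi$;
- *positive at* $0$ if, for some $f\in M_J$, every $f_i$ with $i\in J$ has a positive lowest coefficient, and $\operatorname{ord}f_i\ge\operatorname{ord}f_j$ for all $(i,j)\in\Pi$.

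**Lemma 4.1** (cf. [Einsiedler et al. 2003; Dong 2023b])**.** *If $J$ is positive at every $r\in[0,\infty]$, then there is a solution whose non-zero components are exactly those in $J$.*

*Proof.* Inequalities between vectors refer to the components in $J$. Let $f^\infty$ and $f^0$ witness positivity at $\infty$ and $0$. Choose $\lambda\ge1$ such that $f^\infty>0$ on $[\lambda,\infty)$ and $f^0>0$ on $(0,1/\lambda]$.

Cover the interval $[1/(3\lambda),3\lambda]$ by finitely many open sets, on each of which some member of $M_J$ is positive. Combine these members by a continuous partition of unity, and approximate the weights uniformly by polynomials. This gives $f^*\in M_J$ that is positive on the whole interval. Put
$$g=f^*+\Big(\frac{X}{2\lambda}\Big)^{N}f^\infty+\Big(\frac1{2\lambda X}\Big)^{N}f^0\ \in M_J.$$

We claim that $g>0$ on $(0,\infty)$ for large $N$. On $[1/\lambda,\lambda]$, the last two summands tend to 0 uniformly. On $[\lambda,3\lambda]$, the first two are positive and the third tends to 0 uniformly. On $[3\lambda,\infty)$, there are constants $c,c',k>0$ such that $f^\infty_i(x)\ge cx^{-k}$ and $|f^*_i(x)|+|f^0_i(x)|\le c'x^k$. There we also have $(x/2\lambda)^N\ge(3/2)^{N-2k}(x/2\lambda)^{2k}$ once $N\ge 2k$, so the second summand dominates for large $N$. The interval $(0,1/\lambda]$ is symmetric.

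For large $N$ and $i\in J$, we also have $\deg g_i=\deg f^\infty_i+N$ and $\operatorname{ord}g_i=\operatorname{ord}f^0_i-N$. Hence $\deg g_i\le\deg g_j$ and $\operatorname{ord}g_i\ge\operatorname{ord}g_j$ for all $(i,j)\in\Pi$. By (F1), for large $N'$ and $i\in J$, the polynomial $(1+X)^{N'}g_i$ has positive coefficients exactly on the interval $[\operatorname{ord}g_i,\deg g_i+N']$. These intervals are nested as $\Pi$ requires, so $(1+X)^{N'}g$ is a solution. ∎

### 4.2 Short Certificates

**Lemma 4.2.** *There is a nondeterministic polynomial-time procedure that, given a system and a set $J$, either fails or outputs some $i\in J$, and has the following properties:*

*(a) if it outputs $i$, then $f_i=0$ for every solution $f\in M_J$;*

*(b) if $J$ is not positive at some $r\in[0,\infty]$, then some computation has an output.*

*Proof.* Let $\mathbf A_J$ consist of the columns of $\mathbf A$ in $J$, and let $V\subseteq\mathbb R(X)^J$ be its row space. Every $u\in V$ is orthogonal to $M_J$. The procedure chooses one of three tests.

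*Test for finite points.* Guess a set $I\subseteq J$ indexing a column basis of $\mathbf A_J$, and guess $i\in I$. By Cramer's rule, compute the unique $u\in V$ with $u_i=1$ and $u_j=0$ for $j\in I\setminus\{i\}$. Output $i$ if there is $r>0$ at which $u$ has no pole and $u(r)\ge0$. By (F3), this takes polynomial time.

If the test succeeds and $f\in M_J$ is a solution, then $\sum_ju_j(r)f_j(r)=0$ is a sum of non-negative terms. So $f_i(r)=0$, and hence $f_i=0$. This proves (a) for this test.

Now suppose that $J$ is not positive at $r\in(0,\infty)$. Then $V\ne0$. Take a matrix whose rows are a basis of $V$, and choose a non-zero maximal minor with the least order of vanishing at $r$. Multiply by the inverse of the corresponding submatrix. Up to the order of columns, this gives a basis $\mathbf U=[\mathbf 1\mid\mathbf C]$ of $V$, where $\mathbf 1$ is an identity matrix. The entries of $\mathbf C$ are, up to sign, quotients of maximal minors by the chosen one, so they have no pole at $r$.

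The rows of $\mathbf U'=[-\mathbf C^\top\mid\mathbf 1]$ are orthogonal to $V$. After multiplication by a common denominator that does not vanish at $r$, they belong to $M_J$. Hence the row space of $\mathbf U'(r)$ contains no strictly positive vector. Its orthogonal complement is the row space $L$ of $\mathbf U(r)$. By (F2), $L$ contains a non-zero $z\ge0$. Choose one with minimal support, and scale it so that $z_i=1$ for some $i$.

No non-zero $z'\in L$ has support strictly contained in that of $z$. Otherwise, adding a suitable multiple of $z'$ to $z$ would give a non-zero non-negative vector with smaller support than $z$. Therefore the columns of $\mathbf U(r)$ indexed by $\{i\}\cup\{j\mid z_j=0\}$ have full rank. Column $i$ is non-zero, so these indices include a column basis $I\ni i$ of $\mathbf U(r)$.

The minor of $\mathbf U$ on $I$ does not vanish at $r$. Thus $I$ is a legitimate guess, and the corresponding $u$ has no pole at $r$. The vectors $u(r)$ and $z$ lie in $L$ and agree on $I$, so they are equal. The test succeeds.

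*Test for $\infty$.* We use linear programming over an ordered field of rational functions, as in [Jeroslow 1973], with a second indeterminate to express the degree constraints. Order $F=\mathbb Q(X,Y)$ by calling a polynomial positive if its lexicographically highest coefficient is positive, where the exponents of $X$ are compared first. Given finitely many elements of $F$, substituting a large enough integer for $Y$ preserves their signs.

Consider the following system over $F$, in which $x_j=0$ for $j\notin J$:
$$\mathbf A_Jx=0,\qquad Yx_j-x_i\ge0\ \text{ for }(i,j)\in\Pi,\qquad x_i\ge1\ \text{ for }i\in J.\tag{7}$$
Suppose it is solvable. Substitute a large integer $k$ for $Y$, and clear denominators by a positive factor. We obtain $f\in M_J$ in which every $f_i$ with $i\in J$ has a positive highest coefficient. Moreover, for $(i,j)\in\Pi$, the polynomial $kf_j-f_i$ is zero or has a positive highest coefficient, so $\deg f_i\le\deg f_j$. Thus $J$ is positive at $\infty$.

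Hence, if $J$ is not positive at $\infty$, then (7) is unsolvable. By Farkas' lemma, there are vectors $\eta$, $\mu\ge0$ and $z\ge0$ over $F$ with
$$\eta^\top\mathbf A_J=z^\top+\sum_{(i,j)\in\Pi}\mu_{ij}(Ye_j-e_i)^\top,\qquad\sum_{i\in J}z_i=1.\tag{8}$$
Here $e_j$ is the $j$th unit vector if $j\in J$, and 0 otherwise. Writing $\eta$ as a difference of non-negative vectors puts (8) in the form $\mathbf Q\xi=b$, $\xi\ge0$.

The test guesses a set of linearly independent columns of $\mathbf Q$. It computes the solution supported on them, if there is one, and checks that it is non-negative. It then outputs an $i$ with $z_i>0$. By (F2) and (F3), the test runs in polynomial time, and it succeeds for some guess whenever $J$ is not positive at $\infty$.

For (a), let $f\in M_J$ be a solution. We may assume that it has natural coefficients. In $F$, we have $f\ge0$. We also have $Yf_j-f_i\ge0$ for $(i,j)\in\Pi$, because $f_i\preceq f_j$ implies $\deg f_i\le\deg f_j$. Multiplying (8) by $f$ expresses 0 as a sum of non-negative terms. So $f_i=0$ whenever $z_i>0$.

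*Test for $0$.* Replace $X$ by $X^{-1}$, multiply $\mathbf A$ by a suitable power of $X$, and apply the test for $\infty$. ∎

*Proof of the upper bound in Theorem 3.1.* To verify that $f_k$ is not live, start with $J=\{1,\dots,n\}$. Repeatedly run the procedure of Lemma 4.2 and delete its output from $J$. Accept when $k$ is deleted.

By (a), all solutions remain in $M_J$, so acceptance is correct. Conversely, suppose that $f_k$ is not live and $k\in J$. By Lemma 4.1, $J$ is not positive at some point, so by (b) a further deletion is possible. After at most $n$ rounds, $k$ is deleted. ∎

**Corollary 4.3.** *If $\Pi=\emptyset$ and $J$ is positive at every $r\in(0,\infty)$, then there is a solution whose non-zero components are exactly those in $J$.*

*Proof.* Suppose that $J$ is not positive at $\infty$. As $\Pi=\emptyset$, the system (7) does not involve $Y$, so (8) has a solution over $\mathbb Q(X)$, and $z\in V$. For large real $r$, the vector $z(r)$ is non-negative, non-zero and orthogonal to $f(r)$ for all $f\in M_J$. This contradicts positivity at $r$. The point 0 is symmetric, and so Lemma 4.1 applies. ∎

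## 5. Lower Bounds

### 5.1 Linear Inequalities with One Parameter

By a *list* we mean a finite set of inequalities in non-negative real unknowns, one of which, $u_0$, is distinguished. Each inequality has the form 'left side $\le$ right side'. Each side is a sum of at most four *terms* $u$ or $ru$, where $u$ is an unknown and $r$ is a parameter. Terms may be repeated.

The matrix $\mathbf B$ of a list has a row for each unknown $u$ and a column for each inequality $\kappa$. The entry $\mathbf B_{u\kappa}$ is the coefficient of $u$ on the left of $\kappa$ minus its coefficient on the right, with $X$ in place of $r$. So the solutions of the list at $r$ are the vectors $z\ge0$ with $z^\top\mathbf B(r)\le0$.

A *witness* for the list is a vector $y$ of Laurent polynomials with natural coefficients such that all components of $\mathbf By$ are non-negative and $(\mathbf By)_{u_0}\ne0$.

**Lemma 5.1.** *If a list has no non-zero solution at any $r>0$, then it has a witness. If it has a solution with $u_0>0$ at some $r>0$, then it has no witness.*

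*Proof.* For the first claim, consider the polynomial system $\mathbf By-s=0$ in the unknowns $y$ and $s$. For each $r>0$, (F2) gives a real vector $\eta\ge0$ with $\mathbf B(r)\eta>0$. After a small perturbation, $\eta>0$. The vector $(\eta,\mathbf B\eta)$ shows that the set of all unknowns is positive at $r$. Corollary 4.3 now gives a witness.

For the second claim, a solution $z$ with $z_{u_0}>0$ and a witness $y$ would give
$$0\ge z^\top\mathbf B(r)\,y(r)\ge z_{u_0}\cdot(\mathbf By)_{u_0}(r)>0.\qquad∎$$

Linear programs whose matrix depends on one parameter are known to give NP-complete problems [Boveroux et al. 2026]. We need a reduction that is uniform and has bounded coefficients. It reads a truth assignment off the ternary digits of $r$, and linearises products of bits in the standard way (cf. [Matsui 1996]).

Let $\varphi$ be a 3CNF in the variables $p_1,\dots,p_n$. The list $L_\varphi$ has unknowns $b_i$, $d_{i0}$, $c_{ij}$ and $d_{ij}$, for $0\le i\le n$ and $1\le j\le n$. The distinguished unknown is $b_0$. The constraints are
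$$u\le b_0\quad\text{for every unknown }u,\tag{9}$$
$$c_{ij}\le b_i,\qquad c_{ij}\le b_j,\qquad b_i+b_j\le b_0+c_{ij},\qquad c_{jj}=b_j,\tag{10}$$
$$d_{i0}=rb_i,\qquad d_{ij}+2c_{ij}=3d_{i,j-1},\tag{11}$$
$$d_{0j}+b_j\le b_0+d_{jj}.\tag{12}$$
In addition, for each clause, $b_0$ is at most the sum of the values of its literals. Here $p_j$ has value $b_j$ and $\neg p_j$ has value $b_0-b_j$. We write equations as pairs of inequalities and move negative terms to the other side. Each side then has at most four terms.

**Lemma 5.2.** *The list $L_\varphi$ has a witness iff $\varphi$ is unsatisfiable.*

*Proof.* Suppose that $b_1,\dots,b_n\in\{0,1\}$ is a satisfying assignment. Put $\xi_n=1$ and $\xi_{j-1}=(\xi_j+2b_j)/3$, so that all $\xi_j$ lie in $(0,1]$. Then $b_0=1$, $c_{ij}=b_ib_j$, $d_{ij}=b_i\xi_j$ is a solution at $r=\xi_0$. By Lemma 5.1, there is no witness.

Conversely, if there is no witness, then there is a non-zero solution at some $r>0$. By (9), we can scale it so that $b_0=1$. Put $\xi_0=r$ and $\xi_j=3\xi_{j-1}-2b_j$. By (10), $c_{ij}=b_ib_j$ whenever one of $b_i,b_j$ is 0 or 1.

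We show by induction on $j$ that $b_j\in\{0,1\}$. If this holds for $b_1,\dots,b_{j-1}$, then (11) gives $d_{ik}=b_i\xi_k$ for all $i$ and all $k<j$. Hence
$$d_{jj}=b_j(3\xi_{j-1}-2),\qquad d_{0j}=3\xi_{j-1}-2b_j.$$
Now $d_{jj}\ge0$, and (12) becomes $(1-b_j)(1-3\xi_{j-1})\ge0$. So $0<b_j<1$ would imply $2/3\le\xi_{j-1}\le1/3$, which is impossible.

The inequalities for the clauses now say that $b_1,\dots,b_n$ satisfies $\varphi$. ∎

Thus $\varphi$ is unsatisfiable iff $s_{b_0}$ is live in the system $\mathbf By-s=0$. This completes the proof of Theorem 3.1.

### 5.2 Encoding Lists in Temporal *DL-Lite*

A *port* $\pi$ consists of a side (left or right), a delay (0 or 1) and a position (1 to 4). The terms of an inequality can be placed at distinct ports of the appropriate side, with delay 1 exactly for the terms $ru$.

Give each inequality an $m$-bit *index* and each unknown an $m$-bit *address*, the address of $u_0$ being $0^m$. A Boolean circuit *describes* the list if, given an index, it outputs for each port whether the port is used and, if so, the address of its unknown. Strings that are not indices use no ports.

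**Lemma 5.3.** *Given a circuit describing a list, one can construct in polynomial time a $T_{\mathcal{US}}\textit{DL-Lite}^{\mathcal{HN}}_{bool}$ KB that is finitely satisfiable iff the list has a witness. A finite model with domain $\Delta$ gives a witness with $\sum_\kappa y_\kappa(1)\le|\Delta|$. The KB uses only flexible roles, numbers $q\le2$ and the temporal operator $\bigcirc_F$.*

*Proof.* The concept names $I_1,\dots,I_m$ hold an index, and $T_1,\dots,T_m$ hold an address. Take a concept name for each gate of the circuit, and define it from $I_1,\dots,I_m$ by Boolean equivalences. Let $U_\pi$ and $D_{\pi,1},\dots,D_{\pi,m}$ be the outputs for port $\pi$. Add
$$I_k\equiv\bigcirc_FI_k,\tag{13}$$
$$\mathit{On}\sqsubseteq\bigcirc_F\mathit{Done},\qquad\mathit{Done}\sqsubseteq\neg\mathit{On}\sqcap\bigcirc_F\mathit{Done},\qquad\mathit{On}\equiv\bigcirc_F\mathit{Was}.\tag{14}$$
So each element keeps its index, is in $\mathit{On}$ at most once, and is in $\mathit{Was}$ exactly one moment after that.

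Let $W_\pi$ be $\mathit{On}$ if $\pi$ has delay 0, and $\mathit{Was}$ otherwise. For each port $\pi$ and each $k\le m$, add
$$\exists R_\pi\equiv U_\pi\sqcap W_\pi,\qquad{\geq}2\,R_\pi\sqsubseteq\bot,\qquad{\geq}2\,R_\pi^-\sqsubseteq\bot,\tag{15}$$
$$R_{\pi,k}\sqsubseteq R_\pi,\qquad\exists R_{\pi,k}\equiv\exists R_\pi\sqcap D_{\pi,k},\qquad\exists R_{\pi,k}^-\equiv\exists R_\pi^-\sqcap T_k.\tag{16}$$
Since $R_\pi$ is one-to-one, (16) ensures that $(d,d')\in R_\pi$ implies that $d\in D_{\pi,k}$ iff $d'\in T_k$.

Let $\mathit{Left}$ and $\mathit{Right}$ be the unions of the concepts $\exists R_\pi^-$ over the left and the right ports, respectively. Add
$$\exists R_\pi^-\sqcap\exists R_{\pi'}^-\sqsubseteq\bot\ \text{ for distinct $\pi,\pi'$ on the same side},\qquad\mathit{Right}\sqsubseteq\mathit{Left},\tag{17}$$
$$\mathit{Goal}\sqsubseteq\mathit{Left}\sqcap\neg\mathit{Right}\sqcap\neg T_1\sqcap\dots\sqcap\neg T_m.\tag{18}$$
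The ABox is $\{\mathit{Goal}(a)\}$.

Given a finite model, let $y_\kappa[t]$ be the number of elements with index $\kappa$ that are in $\mathit{On}$ at $t$. By (14), $\sum_\kappa y_\kappa(1)\le|\Delta|$. Consider the elements with address $u$ at moment $t$. By (15)–(17), the number of those in $\mathit{Left}$ minus the number of those in $\mathit{Right}$ is $(\mathbf By)_u[t]$. This difference is non-negative by (17). By (18), it is positive for $u=u_0$ and $t=0$. So $y$ is a witness.

Conversely, take a witness $y$, shifted so that $(\mathbf By)_{u_0}[0]>0$. For all $\kappa$ and $t$, create $y_\kappa[t]$ elements with index $\kappa$ that are in $\mathit{On}$ at $t$ only. Whenever (15) requires an $R_\pi$-successor for a left port $\pi$, create a new *token* with the required address. Tokens are never in $\mathit{On}$.

Since $\mathbf By$ is non-negative, the successors required for the right ports at a moment $t$ can be chosen injectively among the tokens created for $t$, with the correct addresses. At moment 0, some token with address $0^m$ is left over. Let it interpret $a$, and let it be the only instance of $\mathit{Goal}$, at moment 0 only. Let $R_{\pi,k}$ consist of the pairs in $R_\pi$ whose second element is in $T_k$, and interpret the remaining concept names in the evident way. This is a finite model. ∎

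The construction has two variants. First, $\bigcirc_F$ can be avoided by a marking device of Artale et al. [2014]. Replace (13) by $I_k\sqsubseteq\Box_FI_k\sqcap\Box_PI_k$, and replace (14) by
$$\mathit{On}\sqsubseteq\Box_F\neg\mathit{On},\qquad\mathit{Was}\equiv\Diamond_P\mathit{On}\sqcap\neg\Diamond_P\Diamond_P\mathit{On}.\tag{19}$$
Second, in $\mathcal{ALCQI}$ no role inclusions are needed, since (16) can be replaced by $D_{\pi,k}\sqsubseteq\forall R_\pi.T_k$ and $\neg D_{\pi,k}\sqsubseteq\forall R_\pi.\neg T_k$.

**Theorem 5.4.** *Finite satisfiability is coNExpTime-hard for temporal $\textit{DL-Lite}^{\mathcal{HN}}_{bool}$ and for temporal $\mathcal{ALCQI}$. This holds with flexible roles only, with numbers $q\le2$, and with either $\bigcirc_F$ alone or $\Box_F$ and $\Box_P$ alone.*

*Proof.* Satisfiability of a 3CNF $\varphi$ given by a circuit that maps the binary number of a clause to that clause is NExpTime-complete [Papadimitriou and Yannakakis 1986]. Each inequality of $L_\varphi$ is determined by its kind together with a pair $(i,j)$, an unknown or a clause number. It can be computed from these in polynomial time. So a circuit describing $L_\varphi$ can be constructed in polynomial time. By Lemmas 5.2 and 5.3, the resulting KB is finitely satisfiable iff $\varphi$ is unsatisfiable. ∎

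Finiteness also has a cost without role inclusions. Recall that unrestricted satisfiability for the following logic is in NP.

**Theorem 5.5.** *Finite satisfiability of $T_{FP}\textit{DL-Lite}^{\mathcal N}_{bool}$ KBs is coNP-hard.*

*Proof.* If $\varphi$ is given explicitly, then $L_\varphi$ has polynomial size, and indices and addresses are unnecessary. For each inequality $\kappa$, take concepts $\mathit{On}_\kappa$ and $\mathit{Was}_\kappa$ satisfying (19). For each occurrence of a term in $\kappa$, take a one-to-one role whose domain is $\mathit{On}_\kappa$ or $\mathit{Was}_\kappa$, according to the delay. For each unknown $u$, define $\mathit{Left}_u$ and $\mathit{Right}_u$ from the roles for the occurrences of $u$, and impose (17) on these. Finally, require $a$ to be in $\mathit{Left}_{b_0}\sqcap\neg\mathit{Right}_{b_0}$ at 0. The counting argument and the model construction of Lemma 5.3 apply unchanged. So the KB is finitely satisfiable iff $L_\varphi$ has a witness, that is, iff $\varphi$ is unsatisfiable. ∎

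### 5.3 The Size of Finite Models

**Theorem 5.6.** *For every $k\ge1$, there is a finitely satisfiable temporal $\textit{DL-Lite}^{\mathcal{HN}}_{bool}$ KB of size polynomial in $k$ all of whose models have at least $2^{2^{2^k}}$ elements.*

*Proof.* Let $N=2^k$. Consider the list with unknowns $e_0,\dots,e_N,u,u',v$, of which $e_0$ is distinguished, and constraints
$$u=re_0,\qquad u'=ru,\qquad v=4e_0,\qquad e_{j-1}=4e_j\ \ (1\le j\le N),\qquad u'+v+e_N\le4u.$$
It is described by a circuit of size polynomial in $k$. The constraints imply $((r-2)^2+4^{-N})\,e_0\le0$, so the only solution is zero. By Lemmas 5.1 and 5.3, the corresponding KB is finitely satisfiable.

Let $y$ be the witness given by a finite model with domain $\Delta$, and let $y_*$ be its component for the last inequality. Let $z$ be the vector with entries $4^{-j},X,X^2,4$ at $e_j,u,u',v$, respectively. Then
$$g=z^\top\mathbf By=\big((X-2)^2+4^{-N}\big)\,y_*.$$
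The first expression shows that $g$ is non-negative and non-zero. The second shows that its highest coefficient is at least 1, that $g(1)\le2|\Delta|$, and that $g$ vanishes at $\zeta=2+2^{-N}\mathrm i$.

With $T=\deg g$, we therefore have $\sum_{j\ge0}g[T-j]\,\zeta^{-j}=0$. Since $0<\arg\zeta\le2^{-N-1}$, the terms with $j\le2^{N+1}$ have non-negative real parts. The term with $j=0$ is at least 1. Since $|\zeta|\ge2$, the remaining terms have total modulus at most $g(1)\cdot2^{-2^{N+1}}$. Hence $2|\Delta|\ge g(1)\ge2^{2^{N+1}}$, and so $|\Delta|\ge2^{2^N}$. ∎

## 6. Conclusions

We have shown that reasoning over finite domains is decidable for temporal DLs with cardinality constraints and global axioms, and that it is coNExpTime-complete once role inclusions or qualified restrictions are available. In the atemporal case, a failure of finite satisfiability is exposed by counting objects. In the temporal case, it is exposed by a sequence of such counts, in which the objects at moment $t$ are weighted by $r^t$, for a positive $r$ or in the limit as $r$ tends to $0$ or $\infty$.

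For the temporal *DL-Lite* logics without role inclusions, we obtain decidability, but our bounds are not tight. For $T_{\mathcal{US}}\textit{DL-Lite}^{\mathcal N}_{bool}$, the complexity lies between PSpace, inherited from propositional temporal logic, and coNExpTime. It would be useful to know whether the core fragments admit a more efficient finite-model test.

Two other settings are not covered by the proof. Over a flow of time with a first moment, models cannot be shifted freely. If each database state is required to be finite but the whole history is not, polynomials have to be replaced by infinite series. We leave both cases to future work.

## References

Artale, A. 2006. Reasoning on temporal class diagrams: Undecidability results. *Ann. Math. Artif. Intell.* 46, 3, 265–288.

Artale, A., Franconi, E., Wolter, F., and Zakharyaschev, M. 2002. A temporal description logic for reasoning over conceptual schemas and queries. In *Proc. JELIA 2002*. LNAI 2424, 98–110.

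Artale, A., Kontchakov, R., Mazzullo, A., and Wolter, F. 2024. Non-rigid designators in modal and temporal free description logics. arXiv:2405.07656.

Artale, A., Kontchakov, R., Ryzhikov, V., and Zakharyaschev, M. 2014. A cookbook for temporal conceptual data modelling with description logics. *ACM Trans. Comput. Log.* 15, 3, Article 25. arXiv:1209.5571.

Artale, A., Mazzullo, A., and Ozaki, A. 2022. First-order temporal logic on finite traces: Semantic properties, decidable fragments, and applications. arXiv:2202.00610.

Basu, S., Pollack, R., and Roy, M.-F. 2006. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer.

Boveroux, L., Carvalho, M., Lodi, A., and Louveaux, Q. 2026. On the complexity of linear programs with parametric constraint matrices. arXiv:2610.20422.

Calvanese, D. 1996. Finite model reasoning in description logics. In *Proc. KR 1996*, 292–303.

Dong, R. 2023a. Solving homogeneous linear equations over polynomial semirings. In *Proc. STACS 2023*. arXiv:2209.13347.

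Dong, R. 2023b. The identity problem in $\mathbb Z\wr\mathbb Z$ is decidable. In *Proc. ICALP 2023*. arXiv:2302.05939.

Einsiedler, M., Mouat, R., and Tuncel, S. 2003. When does a submodule of $(\mathbb R[x_1,\dots,x_k])^n$ contain a positive element? *Monatsh. Math.* 140, 267–283.

Eisenbrand, F. and Shmonin, G. 2006. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34, 564–568.

Hampson, C. and Kurucz, A. 2015. Undecidable propositional bimodal logics and one-variable first-order linear temporal logics with counting. *ACM Trans. Comput. Log.* 16, 3.

Hodkinson, I., Wolter, F., and Zakharyaschev, M. 2000. Decidable fragments of first-order temporal logics. *Ann. Pure Appl. Logic* 106, 85–134.

Jeroslow, R. G. 1973. Asymptotic linear programming. *Oper. Res.* 21, 5, 1128–1141.

Lenzerini, M. and Nobili, P. 1990. On the satisfiability of dependency constraints in entity-relationship schemata. *Inf. Syst.* 15, 4, 453–461.

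Lutz, C., Sattler, U., and Tendera, L. 2005. The complexity of finite model reasoning in description logics. *Inf. Comput.* 199, 132–171.

Matsui, T. 1996. NP-hardness of linear multiplicative programming and related problems. *J. Global Optim.* 9, 113–119.

Narendran, P. 1996. Solving linear equations over polynomial semirings. In *Proc. LICS 1996*, 466–472.

Papadimitriou, C. H. and Yannakakis, M. 1986. A note on succinct representations of graphs. *Inf. Control* 71, 181–185.

Pólya, G. 1928. Über positive Darstellung von Polynomen. *Vierteljschr. Naturforsch. Ges. Zürich* 73, 141–145.

Pratt-Hartmann, I. 2007. Complexity of the guarded two-variable fragment with counting quantifiers. *J. Log. Comput.* 17, 1, 133–155.

Schild, K. 1993. Combining terminological logics with tense logic. In *Proc. EPIA 1993*, 105–120.

Schrijver, A. 1986. *Theory of Linear and Integer Programming*. Wiley.
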